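\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\oF}{\overline F}
\newcommand{\II}{I\!I}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\cox}{\mathrm{cox}}
\newcommand{\slc}{\mathrm{slc}}
\newcommand{\bb}{\mathrm{bb}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

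\title[Elliptic K3 surfaces via a normal form]
{Compact moduli of elliptic K3 surfaces\\ via a Weierstrass normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev, Brunyate and Engel proved that the stable pair compactifications of
the moduli space of elliptic K3 surfaces, for the ramification divisor and for
the rational curve divisor, become toroidal after normalization, and they
determined the two fans. We give a short proof of both results. It rests on one
Weierstrass equation whose 19 coefficients are indexed by the simple roots of
$\II_{1,17}$. The stable limits and the monodromy invariant of a Type III
degeneration are read off from the leading terms of these coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For principally polarized abelian varieties, the compactification by stable
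pairs is toroidal up to normalization \cite{Ale}. Analogues for K3 surfaces
were found in degree~2 by Alexeev, Engel and Thompson \cite{AET}, and in the
elliptic case by Alexeev, Brunyate and Engel \cite{ABE}. The purpose of this
paper is to give a simpler proof in the elliptic case.

Let $F$ be the moduli space of elliptic K3 surfaces $X\to\bP^1$ with a section
$\Sigma$, taken in Weierstrass form. Such a surface carries two natural
divisors. The \emph{ramification divisor} $R^\ram$ is the curve of nonzero
$2$-torsion points; it is ample once $\Sigma$ is contracted. The
\emph{rational curve divisor} is $R^\rc=\Sigma+m\sum_{i=1}^{24}f_i$, where the
$f_i$ are the fibers over the zeros of the discriminant and $m\ge1$ is fixed.
Let $\oF^\ram$ and $\oF^\rc$ be the closures of $F$ in the corresponding moduli
spaces of stable pairs $(X,\epsilon R)$.

A toroidal compactification of $F$ is given by a fan in the positive cone of
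$\II_{1,17}$, invariant under $\Gamma=O^+(\II_{1,17})$. The following are
\cite[Thms.~1.1, 1.2]{ABE}. The fans are defined in Section~\ref{sec:fans}.

\begin{theorem}\label{thm:ram}
The toroidal compactification for the fan $\cF_\ram$, in which each maximal cone
is a union of four Coxeter chambers, is the normalization of $\oF^\ram$.
\end{theorem}

\begin{theorem}\label{thm:rc}
The toroidal compactification for the fan $\cF_\rc$, which cuts each Coxeter
chamber into nine cones, is the normalization of $\oF^\rc$.
\end{theorem}

Theorem~\ref{thm:rc} was conjectured in \cite{Bru}. Its proof in \cite{ABE}
builds a Kulikov surface for each monodromy invariant from an integral-affine
sphere, smooths it together with the divisor, computes the monodromy by a
Lagrangian fibration, and controls the strata by the Torelli theorem for
anticanonical pairs. Theorem~\ref{thm:ram} is deduced there from the main theorem
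of \cite{AET}. The later theory of recognizable divisors \cite{AE} gives a general
reason for such compactifications to be semitoroidal. It does not compute the
fans, which in \cite{AEinv} are again found with integral-affine spheres.

Degenerations of elliptic K3 surfaces have also been studied by twisted stable
maps and the minimal model program \cite{AB,IZ}, and by Weierstrass equations
\cite{Oda,LW}. The closest work to ours is Odaka's \cite{Oda}. It reconstructs the
stable limits for $R^\rc$ by elementary means, and quotes \cite{ABE} for the
comparison with the toroidal compactification.

Our argument runs in the direction opposite to that of \cite{ABE}: we start with
an arbitrary degeneration and find its monodromy invariant. Every Type III
degeneration is given by the equation \eqref{eq:nf}. The orders of its
coefficients determine a vector $\lambda$ in the Coxeter chamber and a plane polygon
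$\Pi$. The area of $\Pi$ shows that $\lambda$ has the same square as the monodromy
invariant. An integral piecewise linear map of the chamber to itself which
preserves the quadratic form is a symmetry of the Coxeter diagram, so $\lambda$
\emph{is} the monodromy invariant. Both stable limits are then written down from
$\Pi$. No Kulikov surface is constructed or smoothed, no period is computed, and the moduli of
the boundary surfaces are not needed.

Several ingredients come from earlier work. The polygon $\Pi$ is the polygon
$P_{LR}(\ell)$ of \cite{ABE}, and its upper boundary is essentially the density
function of Odaka and Oshima, see \cite{Oda}. Each half of \eqref{eq:nf} is the
$E_n$ normal form of Alexeev and Thompson \cite{AT}, also used in \cite{ABE}. Slices
at the $1$-cusps appear in \cite{Oda}, and the Type II models are classical
\cite{CM}. Theorem~\ref{thm:mono} is modeled on the triangularity of
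Weyl-invariant functions \cite{Loo} and on Kottwitz's description of Newton strata
by the Langlands retraction \cite{Kot}. The basis in Section~\ref{sec:ram} imitates
the theta functions of \cite{GHK}, and Lemma~\ref{lem:theta} is a weak form of
valuative independence, cf.\ \cite{BL}. Testing the extension of the moduli map on
arcs follows \cite{AET,ABE}. None of the results named in this paragraph is
assumed. The general theorems that we do use are recalled in
Sections~\ref{sec:basic} and~\ref{sec:fandef}.

Section~\ref{sec:method} reduces each theorem to three statements about arcs.
The polygon is introduced in Section~\ref{sec:fans} and the normal form in
Section~\ref{sec:deg}. Theorems~\ref{thm:ram} and~\ref{thm:rc} are proved in
Sections~\ref{sec:ram} and~\ref{sec:rc}, independently of each other. The ground
field is $\bC$.

\section{Basic notions}\label{sec:basic}

\subsection{Arcs and toroidal compactifications}\label{sec:arcs}

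By the Torelli theorem, $F=\mathbb D/O^+(\II_{2,18})$ for a Type IV domain
$\mathbb D$. The boundary of the Baily--Borel compactification $\oF^\bb$ consists
of two $1$-cusps and one $0$-cusp, at which their closures meet.

Let $\cO=\bC\{s\}$, with fraction field $K$ and valuation $\ord$. An \emph{arc} is
a $K$-point of $F$ whose limit at $s=0$ lies in the boundary. It has \emph{Type
III} if the limit is the $0$-cusp and \emph{Type II} otherwise. We consider only
arcs in a fixed dense Zariski open set $F^\circ\subset F$, over which the Weierstrass
models are smooth. Every boundary point of a compactification of $F$ is the limit
of such an arc. We make base changes $s\mapsto s^n$ without comment, so rational
exponents of $s$ may be taken to be integers.

Put $N=\II_{1,17}$ and $T=N\otimes\bC^*$, and let $C\subset N_\bR$ be the open
positive cone. A \emph{fan} is a $\Gamma$-admissible rational polyhedral
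decomposition $\cF$ of the rational closure of $C$. For a cone $\sigma$, write
$\sigma^\circ$ for its relative interior and $T_\sigma\subset T$ for the subtorus
it spans. The toroidal compactification $\oF^\cF$ is normal and has the following
description \cite{AMRT}.

The quotient of $\mathbb D$ by the unipotent stabilizer of the $0$-cusp is
$\{q\in T\mid-\log|q|\in C\}$. A Type III arc lifts to
\begin{equation}\label{eq:lift}
q=q_0(s)\,s^\lambda,\qquad q_0\in T(\cO),\quad\lambda\in N\cap C,
\end{equation}
and $\lambda$ is its \emph{monodromy invariant}. If $\lambda\in\sigma^\circ$ with
$\sigma\in\cF$, the limit of the arc in $\oF^\cF$ is the $\Gamma$-orbit of the pair
$(\sigma,\ q_0(0)\bmod T_\sigma)$. The closure of each Type III stratum is the image
of a complete toric variety under a finite map. The invariant curves in these
varieties correspond to the \emph{walls}, the cones of codimension one.

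The Type II locus does not depend on $\cF$. Over a $1$-cusp it is a finite
quotient of $\Lambda\otimes\mathcal E$, where $\mathcal E$ is the universal elliptic
curve over a modular curve and $\Lambda$ is $E_8^2$ or $D_{16}^+$. The quotient map
is $O(\Lambda)$-invariant. The monodromy invariant of a Type II arc is $\kappa$ times
a primitive isotropic vector. Near a Type II point there are a holomorphic function
$\delta$ and an integer $e>0$ with $\ord\delta=e\kappa$ along every arc tending to
that point: take the norm of an equation of the boundary in a local uniformizing
chart.

\subsection{Models for degenerations}\label{sec:models}

An \emph{lc model} of an arc is a normal proper model $X$ over $\cO$ of the
corresponding K3 surface, with $X_0$ reduced, $K_X\sim0$, and $(X,X_0)$ log
canonical. Du Val singularities are allowed on the generic fiber. If $\Omega$
generates $\omega_{X/\cO}$, then $\Omega\wedge ds/s$ has at most simple poles on
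divisors over $X$, and it has some poles. This determines $\Omega$ up to a unit of
$\cO$. We call the poles \emph{places}, and view them as valuations with $v(s)=1$.
They do not depend on the model, and their centers on $X$ are the lc centers of
$(X,X_0)$. Conversely, a normal proper model with reduced central fiber is an lc
model as soon as this $\Omega$ generates its dualizing sheaf in codimension one.

After a base change there is an lc model with $X$ smooth and $X_0$ normal crossing,
a \emph{Kulikov model} \cite{Kul,PP}. In Type III its dual complex is a sphere with
$\lambda^2$ triangles, and in Type II it is a segment with $\kappa$ edges
\cite{Fri,FS}. Call a place \emph{integral} if its values are integers. The integral
places are the components of a Kulikov model, so
\begin{equation}\label{eq:count}
\#\{\text{integral places}\}=
\begin{cases}\frac12\lambda^2+2&\text{in Type III,}\\ \kappa+1&\text{in Type II}\end{cases}
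\end{equation}
after every sufficiently divisible base change.

Let $R$ be one of our two divisors, and $\oF^\slc$ the closure of $F$ in the
projective coarse moduli space of stable pairs \cite{Kol23}. If the closure of $R$ on
an lc model is $\bQ$-Cartier, ample, and contains no lc center, then
$(X_0,\epsilon R_0)$ is the limit of the arc in $\oF^\slc$. We call it the
\emph{stable limit}. It determines the type of the arc: on a dlt modification of
the normalization of $X_0$, the minimal lc centers are points in Type III and
elliptic curves in Type II. For lc centers and inversion of adjunction we refer to
\cite[Ch.~4]{Kol13}.

\subsection{Weierstrass equations}\label{sec:weier}

We write Weierstrass equations as
\begin{equation}\label{eq:weier}
z^2=x^3+b_2x^2+b_4x+b_6,\qquad b_j\in\langle t^{-j},\dots,t^j\rangle,
\end{equation}
identify $b_j$ with a binary form of degree $2j$, and denote the discriminant of the
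cubic by $\Delta$. The equation is \emph{minimal} if, once $b_2$ is removed by a
translation of $x$, the forms $b_4,b_6$ nowhere vanish to orders at least $4,6$
simultaneously. A minimal equation with $\Delta\ne0$ has Du Val singularities.

Modulo translations, the equations form a representation of $\mathrm{GL}_2$. By
\cite{Mir}, its projective GIT quotient is the union of $F$, the point
$z^2=x^3+x^2$, and two curves whose closures meet at this point:
\begin{itemize}
\item[(E)] $z^2=x^3+\bar b_4x+\bar b_6$, with constant coefficients and $\Delta\ne0$;
\item[(D)] $z^2=x^3+G_0x^2$, where $G_0$ is a quartic with distinct roots.
\end{itemize}
These boundary equations have closed orbits in the semistable locus. The quotient is
$\oF^\bb$ \cite[\S7.2]{OO}. Indeed, both are normal projective varieties containing
$F$ with complement of codimension at least two. The class group of $F$ has rank one,
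as $F$ is a geometric quotient of an open subset of a vector space by $\mathrm{GL}_2$.
So both are $\Proj$ of the same section ring. In particular, the $0$-cusp is
$z^2=x^3+x^2$.

We use Luna's slice theorem \cite{Lun} in the following form. Let $S$ be a smooth
affine family of equations passing through a point of a closed orbit, transverse
to the orbit, of complementary dimension, and invariant under the stabilizer $H$. Then the map
from $S/\!/H$ to the GIT quotient is a local isomorphism at that point.

\section{Proof method}\label{sec:method}

\begin{theorem}\label{thm:criterion}
Let $\cF$ be a fan refining a fan $\cG$. Assume the following, where it is enough to
consider one cone in each $\Gamma$-orbit.
\begin{enumerate}
\item[\bf(III)] For $\sigma\in\cF$, the stable limit of an arc \eqref{eq:lift} with
$\lambda\in\sigma^\circ$ depends only on $\sigma$ and $q_0(0)$.
\item[\bf(II)] The arcs tending to a given Type II point of $\oF^\cF$ have finitely
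many stable limits.
\item[\bf(wall)] Let $\tau$ be a wall of $\cF$. If $\tau$ lies in no wall of $\cG$, the
stable limits with $\lambda\in\tau^\circ$ are all isomorphic. Otherwise, one of them
differs from the stable limit for an adjacent maximal cone.
\end{enumerate}
Then $\oF^\cG$ is the normalization of $\oF^\slc$.
\end{theorem}

\begin{proof}
Replacing $s$ by $\zeta s$ multiplies $q_0(0)$ by $\zeta^\lambda$ and does not change
the stable limit. The cocharacters $\lambda\in\sigma^\circ$ generate $T_\sigma$. So by
(III), all arcs tending to a given Type III point have the same stable limit. With
(II), this shows that the closure of the graph of $\oF^\cF\dashrightarrow\oF^\slc$ is
finite over $\oF^\cF$. By normality we obtain a morphism $f\colon\oF^\cF\to\oF^\slc$.

Let $f'\colon\oF^\cF\to\oF^\cG$ be the natural morphism. By (wall), $f$ and $f'$
contract the same invariant curves. A curve in a complete toric variety degenerates
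under the torus to a connected union of invariant curves. By the rigidity lemma, a
morphism contracts the curve if and only if it contracts this union. Thus $f$ and $f'$
contract the same curves in the Type III locus. The fibers of $f'$ are connected, and
$f'$ is an isomorphism outside this locus. Hence $f$ descends to
$\bar f\colon\oF^\cG\to\oF^\slc$, which is finite on the Type III locus.

Suppose that $\bar f$ contracts a complete irreducible curve. It lies in the boundary,
and hence in the Type II locus, because the stable limit determines the type. The
$1$-cusps are affine, so it comes from a curve in a fiber $\Lambda\otimes E$ of
$\Lambda\otimes\mathcal E$. Pull back an ample class from $\oF^\slc$ to this fiber. The
result is an $O(\Lambda)$-invariant class of type $(1,1)$. Since $O(\Lambda)$ acts
irreducibly on $\Lambda\otimes\bC$, it is a multiple of the invariant polarization, and
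so it is zero. It is then zero on all fibers, and $\bar f$ maps the closure of this Type
II divisor to a set of dimension at most one. But the closure meets the Type III locus in
dimension $16$, a contradiction. So $\bar f$ is finite and birational.
\end{proof}

\section{Three fans and a polygon}\label{sec:fans}

\subsection{The fans}\label{sec:fandef}

Let $W\subset\Gamma$ be generated by the reflections in $(-2)$-vectors. By Vinberg
\cite{Vin} it has $19$ simple roots $\alpha_i$. The Coxeter diagram is the chain
$\alpha_2,\alpha_3,\dots,\alpha_{18}$, with $\alpha_1$ joined to $\alpha_4$ and
$\alpha_{19}$ joined to $\alpha_{16}$. The $\alpha_i$ generate $N$, with the single
relation
\[
\sum n_i\alpha_i=0,\qquad (n_1,\dots,n_{19})=(3,2,4,\ 6,5,\dots,-5,-6,\ -4,-2,-3).
\]
The chamber is $P=\{\lambda\mid\lambda\cdot\alpha_i\ge0\text{ for all }i\}$. Its dual
cone $P^\vee=\sum\bR_{\ge0}\alpha_i$ contains $C$. One has
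$\Gamma=W\rtimes\langle\iota\rangle$, where $\iota(\alpha_i)=\alpha_{20-i}$. We call
$i\le9$ the left indices and $i\ge11$ the right ones. Statements made for the left have
mirror images on the right. Put
\[
\beta_L=\alpha_3+2\alpha_2-\alpha_1,\qquad\gamma_L=\alpha_3-\alpha_1,\qquad
\beta_R=\iota\beta_L,\qquad\gamma_R=\iota\gamma_L.
\]

\begin{definition}
The maximal cones of $\cF_\cox$ are the $W$-translates of $P$. Those of $\cF_\ram$ are
the translates of the union of the four images of $P$ under the group generated by the
reflections in $\alpha_1,\alpha_{19}$. Those of $\cF_\rc$ are the translates of the cones
into which $P$ is cut by $\beta_L^\perp,\gamma_L^\perp,\beta_R^\perp,\gamma_R^\perp$.
\end{definition}

\subsection{The polygon}

A \emph{weight} is a vector $(\lambda_i)\in\bQ_{>0}^{19}$ such that
$\lambda=\sum\lambda_i\alpha_i$ lies in $P$. Writing $j\sim i$ for adjacent nodes, this
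means that
\[
\ell_i:=\lambda\cdot\alpha_i=\sum_{j\sim i}\lambda_j-2\lambda_i\ge0 .
\]
Since the $n_i$ have both signs, $\lambda\ne0$ and $\lambda^2=\sum\ell_i\lambda_i>0$. We
abbreviate
\[
\beta=\lambda\cdot\beta_L=2\lambda_1-3\lambda_2,\qquad
\gamma=\lambda\cdot\gamma_L=2\lambda_1+\lambda_2-2\lambda_3,
\]
so that $\gamma=\ell_3-\ell_1=\beta-2\ell_2$. Put $\lambda_i(r)=\lambda_i+n_ir$, and let
$I=[r_L,r_R]$ be the interval on which all $\lambda_i(r)\ge0$. Its interior $I^\circ$
contains $0$. Define
\[
e_k=\lambda_{10-k}\quad(|k|\le6),\qquad e_7=\lambda_1+\lambda_3,\qquad
e_8=\min(2\lambda_3,\,2\lambda_1+\lambda_2),\qquad e_9=3\lambda_1,
\]
and define $e_{-7},e_{-8},e_{-9}$ by the mirror formulas. Set
\[
h(r)=\min_{|k|\le9}(e_k+kr),\qquad
\Pi=\{(r,\eta)\mid r\in I,\ 0\le2\eta\le h(r)\}.
\]
Note that $h>0$ on $I^\circ$. By \emph{side $k$} of $\Pi$ we mean the part where
$2\eta=e_k+kr$. Its \emph{width} is the length of its projection to $I$.

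\begin{lemma}\label{lem:polygon}
\begin{enumerate}
\item One has $r_L=-\min(\lambda_1/3,\lambda_2/2)$. There is a left index $i$ with
$\lambda_i(r_L)=0$ and $\ell_i>0$.
\item For $|k|\le6$, side $k$ has width $\ell_{10-k}$. The length of the left vertical
side and the widths of sides $9,8,7$ are as follows.
\[
\begin{array}{c|c|cccc}
\text{end}&\text{condition}&\text{vertical}&9&8&7\\\hline
1&\beta\le0&0&-\beta/3&\ell_2&\ell_3\\
2&\gamma\le0\le\beta&\beta/2&0&-\gamma/2&\ell_3\\
3&\gamma\ge0&\ell_2&0&\gamma/2&\ell_1
\end{array}
\]
\item One has $2\int_Ih(r)\,dr=\lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), translate $r$ so that $r_L=0$. Then all $\lambda_i\ge0$, some left
$\lambda_i$ vanishes, and $\lambda_{10}>0$. As the diagram is connected, some vanishing
$\lambda_i$ has a positive neighbor, and then $\ell_i>0$. The inequalities
$\ell_1,\dots,\ell_4\ge0$ give
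\[
\lambda_1\le\tfrac12\lambda_4,\qquad 2\lambda_2\le\lambda_3\le\tfrac23\lambda_4,\qquad
\lambda_5\ge\tfrac56\lambda_4 .
\]
By convexity, $\lambda_i\ge\frac{10-i}6\lambda_4$ for $4\le i\le9$. So if $\lambda_1$ and
$\lambda_2$ were both positive, all left $\lambda_i$ would be. This proves (1).

The second difference of $(e_k)$ is $\ell_{10-k}$ for $|k|\le6$, it is
$\min(\ell_1,\ell_3)$ for $k=7$, and it is $\ell_2+2\max(\gamma,0)$ for $k=8$. Hence $(e_k)$
is convex, and these numbers are the lengths of the intervals of $\bR$ on which $h$ has slope
$k$. At an end~1 we have $\lambda_1=0$. Then $h(0)=0$, and slope $9$ ends at
$r=\lambda_2=-\beta/3\ge0$. At the ends 2 and 3 we have $\lambda_2=0$. Then
$e_9\ge e_8=2\min(\lambda_1,\lambda_3)=h(0)$, and slope $8$ ends at
$r=|\lambda_1-\lambda_3|=|\gamma|/2\ge0$. Together with the mirror statements, this gives (2).

For (3), return to the original $\lambda_i$ and cut the region under the graph of $h$ into
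triangles with apex at the origin. Twice the area of the triangle over side $k$ is $e_k$ times the
width. For the left vertical side it is $\lambda_2$ times the entry in the table. In each row,
the four contributions add up to $\ell_1\lambda_1+\ell_2\lambda_2+\ell_3\lambda_3$. So the
total is $\sum\ell_i\lambda_i$.
\end{proof}

In each row, the entries are nonnegative if and only if $\ell_1,\ell_2,\ell_3\ge0$ and the
condition holds. So the nine maximal cones of $\cF_\rc$ in $P$ correspond to the choices of
two ends, and each is defined by the nonnegativity of $19$ lengths. Counting the bottom,
$\Pi$ has $20$ sides when $\lambda$ is interior to such a cone, and fewer when $\lambda$ is
on a wall.

\section{Degenerations of Weierstrass equations}\label{sec:deg}

\subsection{The normal form}

For $c\in\bC^{19}$ put $p=c_1t^3$, $\bar p=c_{19}t^{-3}$ and $w=x+p+\bar p$. Consider the
equation $z^2=g$, where
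\begin{equation}\label{eq:nf}
\begin{split}
g=w^2+x^3&+c_2t^2(w-p)^2+c_3t^4(w-p)+\sum_{i=4}^{16}c_it^{10-i}\\
&+c_{17}t^{-4}(w-\bar p)+c_{18}t^{-2}(w-\bar p)^2 .
\end{split}
\end{equation}
Since $w-p=x+\bar p$ and $w-\bar p=x+p$, it has the form \eqref{eq:weier}. For $c=0$ it is
$z^2=x^3+x^2$. Modulo the kernel of the action, the stabilizer of this equation is generated by
$t\mapsto\zeta t$ and $t\mapsto t^{-1}$. These act on the family by
$c_i\mapsto\zeta^{n_i}c_i$ and $c_i\leftrightarrow c_{20-i}$.

The derivatives of $g$ in the $c_i$ at $c=0$ are $2xt^{\pm3}$, $x^2t^{\pm2}$, $xt^{\pm4}$, and
$t^k$ for $|k|\le6$. The translations of $x$ give the vectors $(3x^2+2x)t^k$ for $|k|\le2$, and
$\mathfrak{gl}_2$ gives $x^2t^k$ for $|k|\le1$. Together these form a basis of the
$27$-dimensional tangent space to the equations \eqref{eq:weier}. By the slice theorem,
$\oF^\bb$ is isomorphic near the $0$-cusp to $A/\iota$, where
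\[
A=\bC^{19}/\!/\bC^*=\Spec\bC[P\cap N].
\]
Here $\mu\in P\cap N$ corresponds to the monomial $c^\mu=\prod c_i^{\mu\cdot\alpha_i}$. We shrink
$F^\circ$ so that it contains no surface \eqref{eq:nf} with some $c_i=0$.

A Type III arc lifts to $c\in(K^*)^{19}$. The vector $\ord c=\sum(\ord c_i)\alpha_i$ is
positive on $P\setminus0$, so it is interior to $P^\vee$. After rescaling $t$ by a power of
$s$, we may therefore assume that all $\ord c_i>0$.

\begin{definition}
A \emph{normal form} of a Type III arc is an expression $c_i=u_is^{\lambda_i}$, where
$(\lambda_i)$ is a weight, $u_i\in\cO$, and $u_i(0)\ne0$ whenever $\ell_i>0$.
\end{definition}

\begin{lemma}\label{lem:nf}
Among the vectors $(\lambda_i)\in\bR^{19}$ with $\lambda_i\le\ord c_i$ and $\ell_i\ge0$ for all
$i$, there is a largest one, and it gives a normal form. Moreover $\lambda=\pr_J(\ord c)$, where
$J=\{j\mid\ell_j=0\}$ and $\pr_J$ is the orthogonal projection onto
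$\bigcap_{j\in J}\alpha_j^\perp$.
\end{lemma}

\begin{proof}
These vectors form a rational polyhedron which is bounded above and closed under the coordinatewise
maximum. So it has a largest element, and that element is rational. It is positive, because the
polyhedron contains a small multiple of any weight. If $\ell_i>0$ then $\lambda_i=\ord c_i$,
since otherwise $\lambda_i$ could be increased. Thus $\ord c-\lambda$ lies in the span of the
$\alpha_j$, $j\in J$. This span is orthogonal to $\lambda$, hence negative definite.
\end{proof}

Fix an arc in normal form. Let $v_r$ be the valuation on $K(t)$ given by
$v_r(\sum a_kt^k)=\min(\ord a_k+kr)$. Thus $v_r(c_it^{n_i})\ge\lambda_i(r)$.

\begin{lemma}\label{lem:disc}
For $r\in I$ one has $v_r(\Delta)=h(r)$.
\end{lemma}

\begin{proof}
Write $g=w^3+(1+a_2)w^2+a_4w+a_6$. Then
\begin{align*}
a_2&=-3(p+\bar p)+c_2t^2+c_{18}t^{-2},\\
a_4&=3(p+\bar p)^2+(c_3t^4-2c_2t^2p)+(c_{17}t^{-4}-2c_{18}t^{-2}\bar p),\\
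a_6&=-(p+\bar p)^3+(c_2t^2p^2-c_3t^4p)+(c_{18}t^{-2}\bar p^2-c_{17}t^{-4}\bar p)
+\textstyle\sum_{i=4}^{16}c_it^{10-i}.
\end{align*}
For $r\in I^\circ$, inspection of the terms gives
\begin{equation}\label{eq:est}
v_r(a_2)>0,\qquad v_r(a_4)\ge\tfrac12h(r),\qquad v_r(a_6)\ge h(r).
\end{equation}
The only terms of $a_4$ which can attain the bound are $c_3t^4$ and $c_{17}t^{-4}$. Since
\[
\Delta=(1+a_2)^2a_4^2-4(1+a_2)^3a_6-4a_4^3+18(1+a_2)a_4a_6-27a_6^2,
\]
we get $\Delta\equiv(c_3t^4+c_{17}t^{-4})^2-4a_6$ modulo terms with $v_r>h(r)$.

By continuity and symmetry we may assume that $h$ is linear near $r$, of slope $k\ge0$. Then
$\Delta\equiv d_kt^k$, where
\[
d_k=-4c_{10-k}\quad(k\le6),\qquad d_7=4c_1c_3,\qquad d_8=c_3^2-4c_1^2c_2,\qquad d_9=4c_1^3 .
\]
Side $k$ has positive width. By Lemma~\ref{lem:polygon}, this gives $\ell_{10-k}>0$ if $k\le6$,
it gives $\ell_1,\ell_3>0$ if $k=7$, and $\ell_1>0$ if $k=9$. If $k=8$, then either $\gamma<0$ and
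$\ell_1,\ell_2>0$, or $\gamma>0$ and $\ell_3>0$. In every case the definition of a normal form gives
$\ord d_k=e_k$.
\end{proof}

\subsection{Weierstrass models}\label{sec:wmodel}

Suppose given an equation \eqref{eq:weier} over $K$ and integers $r_0<\dots<r_n$ with
$v_{r_i}(b_j)\ge0$ for all $i,j$. Let $B$ be the toric model of $\bP^1$ over $\cO$ whose central
fiber is the chain of lines with coordinates $t/s^{r_i}$. Let $L$ be the line bundle of the sum of
the two sections $t=0,\infty$. Then $b_j\in H^0(B,L^j)$, so the equation defines a Weierstrass
fibration $\pi\colon X\to B$. Since $L\simeq\omega_{B/\cO}^{-1}$, the dualizing sheaf of $X$ is
trivial, with generator
\[
\Omega=\frac{dx}z\wedge\frac{dt}t .
\]
For an arc in normal form, we take for the $r_i$ the endpoints of $I$ and the break points of $h$
in $I^\circ$.

\begin{proposition}\label{prop:model}
\begin{enumerate}
\item $X$ is an lc model. Its lc centers are the components of $X_0$, the double curves, and the
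singular points of the fibers over the nodes of $B_0$.
\item The inner components of $X_0$ are not normal. An end component is normal if and only if $\Pi$
has no vertical side at that end.
\item Every place $v$ satisfies $v(z)=v(w)$ and $(v(t),v(w))\in\Pi$. Over a point
$(r,\frac12h(r))$ with $r\in I^\circ$ there is at most one place.
\item The square of the monodromy invariant equals $\lambda^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over the inner components and the nodes of $B_0$, the equation reduces to $z^2=x^3+x^2$. For the
left end, translate so that $r_L=0$ and put $\tau=1/t$. In the chart at $t=\infty$ the reduction is
\[
z^2=(\tau x+\bar c_1)^2+x^3+\bar c_2x^2+\bar c_3x+\bar c_4+\bar c_5\tau+\dots+\bar c_9\tau^5,
\qquad\bar c_i=c_i(0).
\]
Some $\bar c_i$ is nonzero by Lemma~\ref{lem:polygon}(1). We claim that this equation is minimal.
If it is not minimal at $\tau_0$, the right side equals
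$(x+\rho)^3+(\tau-\tau_0)^2(x+\rho)^2$ for a polynomial $\rho(\tau)$. Comparing the coefficients of
$x^2$ and $x$ gives
\[
3\rho=2\tau_0\tau+\bar c_2-\tau_0^2,\qquad 3\rho^2+2(\tau-\tau_0)^2\rho=2\bar c_1\tau+\bar c_3 .
\]
By degrees $\rho=0$. Then $\tau_0=0$ and all $\bar c_i=0$, a contradiction.

If $h(r_L)=0$, the end is therefore a rational elliptic surface with Du Val singularities, by
Lemma~\ref{lem:disc}. If $h(r_L)>0$ its discriminant vanishes, so it is $z^2=x^3+Gx^2$ for a
quadratic form $G$ with distinct roots. This surface has normal crossings and two pinch points.
This proves (2). By inversion of adjunction, it also proves (1) away from the nodes of $B_0$.

Consider the node corresponding to an interval $[r_i,r_{i+1}]$, on which $h(r)=e_k+kr$. By
Lemma~\ref{lem:disc}, near this node
\begin{equation}\label{eq:unit}
\Delta=\text{unit}\cdot s^{e_k}t^k .
\end{equation}
The map $\pi$ is smooth along the fiber except at its singular point $o$. Near $o$, let $w_0$ be
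the critical point of the cubic $g(w)$ close to $0$. It is a unit multiple of $a_4$. We have
$g=g(w_0)+(w-w_0)^2U^2$ for a unit $U$, and $g(w_0)$ is a unit multiple of $\Delta$. In the
coordinates $\xi_\pm=z\pm(w-w_0)U$, the equation of $X$ is
\[
\xi_+\xi_-=\text{unit}\cdot s^{e_k}t^k .
\]
So $(X,X_0)$ is analytically a toric pair at $o$, which completes the proof of (1). Its fan is the
cone over the polygon
\[
r_i\le r\le r_{i+1},\quad0\le a\le h(r),\qquad\text{where }r=v(t),\ a=v(\xi_+).
\]

The center of any place with $v(t)\in[r_i,r_{i+1}]$ contains $o$, so the place is the toric
valuation given by a point of this polygon. Put $\eta=\min(a,h(r)-a)$. At an interior point with
$2a\ne h(r)$ we have $v(z)=v(w-w_0)=\eta<\frac12h(r)$. Since $v(w_0)\ge\frac12h(r)$ by
\eqref{eq:est}, also $v(w)=\eta$. By continuity $v(z)=v(w)=\eta$ on the whole polygon. This proves (3).

After a base change of degree $n$, the integral places correspond to the points of
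$\frac1n\bZ^2$ in these polygons, up to $O(n)$ identifications on their boundaries. Their number is
$n^2\int_Ih+O(n)$. Now (4) follows from \eqref{eq:count} and Lemma~\ref{lem:polygon}(3).
\end{proof}

\subsection{The monodromy invariant}

\begin{theorem}\label{thm:mono}
An arc $q_0(s)s^\lambda$ with $\lambda\in P\cap C$ has a normal form $c_i=u_is^{\lambda_i}$ with
$\sum\lambda_i\alpha_i=\lambda$. Up to rescaling $t$, the vector $u(0)$ depends only on $q_0(0)$ and
on the smallest face of $P$ containing $\lambda$.
\end{theorem}

\begin{proof}
\emph{Step 1: the $c^\mu$ are power series in $q$.} For $y\in C$ sufficiently deep, the domain
$V=\{q\mid-\log|q|\in y+C\}$ maps into a small neighborhood of the $0$-cusp. Every arc
\eqref{eq:lift} lies in $V$ for small $s$. The double cover $A\to A/\iota$ is unramified in
codimension one, so its pullback to the manifold $V$ is given by a character
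$\chi\colon\pi_1(V)=N\to\{\pm1\}$. This character is $W$-invariant, as one sees on the intersection of
$V$ with any $W$-translate. The reflection in $\alpha_i$ sends an adjacent root $\alpha_j$ to
$\alpha_j+\alpha_i$, so $\chi(\alpha_i)=1$ for all $i$. Thus $V\to A/\iota$ lifts to $A$. Each $c^\mu$
becomes a nonzero bounded holomorphic function on $V$, and so
\[
c^\mu=\sum_{\nu\in\overline C\cap N}a_{\mu,\nu}\,q^\nu .
\]

\emph{Step 2: triangularity.} For $\lambda\in C$, the number
$\min\{\lambda\cdot\nu\mid a_{\mu,\nu}\ne0\}$ is additive in $\mu$. So it equals
$\Phi(\lambda)\cdot\mu$ for a vector $\Phi(\lambda)\in N_\bR$. Locally on $C$, only finitely many $\nu$
compete for the minimum. Hence $\Phi$ is continuous and locally piecewise linear, and each piece is an
endomorphism of the lattice $N=N^*$.

Consider an open cone in $P$ on which $\Phi$ is linear, and a lattice point $\lambda$ in it. For a
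general constant $q_0$, the arc $q_0s^\lambda$ has $\ord c=\Phi(\lambda)$. By Lemma~\ref{lem:nf} and
Proposition~\ref{prop:model}(4),
\[
\lambda^2=\big(\pr_J\Phi(\lambda)\big)^2
\]
for the set $J$ attached to this arc. For any fixed $J\ne\emptyset$ the right side is a degenerate
quadratic form in $\lambda$, so this equation defines a proper quadric. Off these finitely many
quadrics we have $J=\emptyset$. That is, $\Phi(\lambda)\in P^\circ$ and $\Phi(\lambda)^2=\lambda^2$.
So this piece of $\Phi$ is an isometry of $N$ taking a point of $P^\circ$ into $P^\circ$. It must be $1$
or $\iota$.

Adjacent pieces agree on a hyperplane, and $\iota$ fixes no hyperplane pointwise. So all the pieces in
$P$ coincide. Composing the lift $V\to A$ with $\iota$ if necessary, we get $\Phi=1$ on $P^\circ$. It
follows that
\begin{equation}\label{eq:tri}
a_{\mu,\nu}\ne0\quad\Longrightarrow\quad\nu-\mu\in P^\vee .
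\end{equation}

\emph{Step 3: an arbitrary arc.} Take an arc as in the statement, and let $\lambda'\in P$ be the
vector given by Lemma~\ref{lem:nf}. By \eqref{eq:tri}, $\ord c^\mu\ge\lambda\cdot\mu$ for all
$\mu\in P\cap N$. So $\ord c-\lambda\in P^\vee$, which means that $\lambda$ can be written with
coefficients at most $\ord c_i$. By maximality, $\lambda'-\lambda\in P^\vee$. By
Proposition~\ref{prop:model}(4),
\[
0=\lambda'^2-\lambda^2=(\lambda'-\lambda)\cdot\lambda'+(\lambda'-\lambda)\cdot\lambda .
\]
Both summands are nonnegative, so both vanish. Then $\lambda'-\lambda$ is an isotropic vector in the
negative definite space $\lambda^\perp$. Hence $\lambda'=\lambda$.

Finally, comparing the coefficients of $s^{\lambda\cdot\mu}$ in $c^\mu$ gives
\[
u(0)^\mu=\sum_{\lambda\cdot(\nu-\mu)=0}a_{\mu,\nu}\,q_0(0)^\nu .
\]
By \eqref{eq:tri}, the terms which occur depend only on the face of $\lambda$. By
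Lemma~\ref{lem:polygon}(1), $u(0)$ has nonzero left and right coordinates. So its $\bC^*$-orbit is
closed, and it is determined by the invariants $u(0)^\mu$.
\end{proof}

We will apply this theorem together with the following obvious remark.
\begin{itemize}
\item[$(\dagger)$] Consider a term $u_1^{j_1}\cdots u_{19}^{j_{19}}s^{l}$, where $j_i\ge0$ and $l$ is a
linear function of the weight which is nonnegative for all weights with $\lambda\in\sigma^\circ$. Then on these
weights $l$ is either identically zero or everywhere positive. So the value of the term at $s=0$
depends only on $\sigma$ and $u(0)$.
\end{itemize}

\subsection{Type II models}\label{sec:typeII}

Fix a point of a $1$-cusp, given by an equation (E) or (D). In each case we choose a transverse slice.
Its quotient by the identity component of the stabilizer maps finitely onto a neighborhood of the point
in $\oF^\bb$, so every arc tending to the point lifts to the slice.

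In case (E), take $b_2=0$ and fix the coefficients of $t^{-1},1,t$ in $b_4$ to be $0,\bar b_4,0$. If
$\bar b_4=0$, do this for $b_6$ instead. Give a coefficient of $t^k$, $k\ne0$, the degree $|k|/2$. After
rescaling $t$, an arc is written so that each such coefficient is $s^{d|k|/2}$ times an element of
$\cO$. Here $d>0$, and the vector $u$ of these elements has, at $s=0$, a nonzero entry with $k>0$ and one
with $k<0$. Let $X$ be the Weierstrass model with $r_0=-d/2$, $r_1=d/2$.

In case (D), let $b_2=G$ vary in a line through $G_0$ transverse to its orbit, let $b_4$ lie in a fixed
complement to the multiples of $G_0$, and let $b_6$ be arbitrary. Give the coordinates of $b_4$ and $b_6$
the degrees $1$ and $2$. An arc is written as
\[
z^2=x^3+Gx^2+s^dH_1x+s^{2d}H_2,
\]
where $d>0$ and $u=(H_1,H_2)$ is regular and nonzero at $s=0$. Let $X$ be the Weierstrass model over
$B=\bP^1_\cO$.

\begin{proposition}\label{prop:II}
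In both cases $X$ is an lc model, whose lc centers are the components of $X_0$ and one double curve. For
the arcs tending to a fixed Type II point of a toroidal compactification, one can reparametrize $s$ and
rescale $t$ so that $u(0)$ lies in a fixed finite set.
\end{proposition}

\begin{proof}
In case (E), both components of $X_0$ have minimal equations. Otherwise, on the left one say,
$b_4=\bar b_4(1-at)^4$ and $b_6=\bar b_6(1-at)^6$ for some $a\in\bC$. The slice condition forces $a=0$,
contrary to the choice of $u$. So $X_0$ consists of two Du Val rational elliptic surfaces meeting in a
smooth fiber, along which $X$ has a transverse $A_{d-1}$ singularity. There are $d+1$ integral places.

In case (D), $X_0$ is $z^2=x^3+G_0x^2$. It has normal crossings and four pinch points. We have
\begin{equation}\label{eq:discD}
\Delta=s^{2d}G^2(H_1^2-4GH_2)+O(s^{3d}).
\end{equation}
The factor $H_1^2-4GH_2$ is nonzero at $s=0$. Otherwise $G_0$ would divide $H_1(0)$, giving $u(0)=0$. So
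at a general point of the double curve $X$ is $\xi_+\xi_-=s^{2d}$. Monodromy interchanges the two
branches, since $G_0$ is not a square. Again there are $d+1$ integral places.

This proves the first statement, and \eqref{eq:count} gives $\kappa=d$. Reparametrize the arc so that the
function $\delta$ of Section~\ref{sec:arcs} equals $s^{ed}$. Let $M$ be a monomial of degree $n$ in the
coordinates of positive degree; in case (E), assume it invariant under rescaling $t$. Then $M^e/\delta^n$ is
a finitely-valued meromorphic function near the given point, and along the arc it tends to $M(u(0))^e$. In
particular it is bounded along all arcs tending to the point. By normality, the elementary symmetric
functions of its values are holomorphic there. So $M(u(0))$ has finitely many possible values. Finitely
many such monomials determine $u(0)$, up to rescaling $t$ in case (E).
\end{proof}

\section{Compactification for the ramification divisor}\label{sec:ram}

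\subsection{A basis of the coordinate ring}

With its section contracted, the surface is the hypersurface $z^2=g$ in $\bP(1,1,4,6)$, with coordinates
$t_0,t_1,x,z$, and $R^\ram=\{z=0\}$. We dehomogenize by $t_1=t^{1/2}$, $t_0=t^{-1/2}$. Fix a Type III arc in
normal form. In the graded ring $S=K[t_0,t_1,x]$ we have $w=xt_0t_1+c_1t_1^6+c_{19}t_0^6$. Put
\[
y_1=xt_1+c_{19}t_0^5,\qquad y_0=xt_0+c_1t_1^5 .
\]

For a monomial $M$ in $t_0,t_1,x$, define $\theta_M$ as follows. Replace as many factors $M_*=xt_0t_1$ as
possible by $w$. Then replace as many factors $xt_1$ or $xt_0$ as possible by $y_1$ or $y_0$. The result is
$M$ plus terms of lower degree in $x$. So the $\theta_M$ form a basis of $S$, and their structure constants
are universal polynomials in $c_1,c_{19}$.

Consider the following $18$ monomials of degree $12$, in cyclic order:
\begin{gather*}
M_0=x^3,\qquad M_2=x^2t_1^4,\qquad M_3=xt_1^8,\\
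M_i=t_0^{i-4}t_1^{16-i}\quad(4\le i\le16),\qquad M_{17}=xt_0^8,\qquad M_{18}=x^2t_0^4 .
\end{gather*}
The octant of exponents is divided into $18$ \emph{sectors}, each spanned by $M_*$ and two consecutive $M_i$.
Let $\phi$ be linear on each sector, with $\phi(M_*)=\phi(M_0)=0$ and $\phi(M_i)=\lambda_i$ for
$2\le i\le18$. Put $\vartheta_M=s^{\phi(M)}\theta_M$ and $\vartheta_i=\vartheta_{M_i}$. Then \eqref{eq:nf} reads
\begin{equation}\label{eq:gtheta}
g=w^2+\vartheta_0+\sum_{i=2}^{18}u_i\vartheta_i .
\end{equation}

Let $v_{r,\eta}$ be the monomial valuation over $K$ with values $r,\eta$ on $t,w$. For homogeneous $f\in S$
put $\hat v(f)=v_{r,\eta}(f)-\frac16\eta\deg f$. This is a concave function of $(r,\eta)\in\Pi$. Call a weight
\emph{generic} if $\ell_2,\dots,\ell_{18}>0$ and $\lambda$ is orthogonal to none of
$\beta_L,\gamma_L,\beta_R,\gamma_R$. We allow $\ell_1$ and $\ell_{19}$ to vanish.

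\begin{lemma}\label{lem:theta}
For homogeneous $f=\sum a_M\vartheta_M$ with $a_M\in K$, one has
\[
\min_\Pi\hat v(f)=\min_M\,\ord a_M .
\]
In particular $\cR=\bigoplus\cO\vartheta_M$ is a subring of $S$. If the weight is generic, then in $\cR/s\cR$
the product $\vartheta_M\vartheta_{M'}$ equals $\vartheta_{MM'}$ when $M,M'$ lie in a common sector, and is zero
otherwise.
\end{lemma}

\begin{proof}
Expanding in $t$ and $w$, we find that on $\Pi$
\begin{align*}
\hat v(\vartheta_0)&=\min\big(\eta,\ 3\lambda_1(r)-2\eta,\ 3\lambda_{19}(r)-2\eta\big),\\
\hat v(\vartheta_2)&=\min\big(\lambda_2(r),\ 2\lambda_1(r)+\lambda_2(r)-2\eta\big),\\
\hat v(\vartheta_3)&=\min\big(\lambda_3(r)-\eta,\ \lambda_1(r)+\lambda_3(r)-2\eta\big),\\
\hat v(\vartheta_i)&=\lambda_i(r)-2\eta\qquad(4\le i\le16),
\end{align*}
with mirror formulas for $i=17,18$. These hold even if $u_1(0)=0$. In that case $\ell_1=0$, so
$2\eta\le\lambda_4(r)=2\lambda_1(r)$ on $\Pi$, and the terms involving $\lambda_1$ can be dropped.

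The affine functions on the right are exactly those whose nonnegativity defines $\Pi$. Thus
$\hat v(\vartheta_i)\ge0$. Let $E_i\subset\Pi$ be its zero set. For $M$ in the sector of $M_i,M_{i'}$, a relation
$M^n=M_*^aM_i^bM_{i'}^{b'}$ gives
\begin{equation}\label{eq:power}
\vartheta_M^n=w^a\,\vartheta_i^b\,\vartheta_{i'}^{b'} .
\end{equation}
The exceptions are the interiors of the two sectors adjacent to $M_0$. For the left one, there is an extra factor
which is a nonnegative power of $y_1/(xt_1)=(w-p)/(w-p-\bar p)$. It has $v_{r,\eta}\ge0$. Hence
$\hat v(\vartheta_M)\ge0$ on $\Pi$ for all $M$.

Suppose now that the weight is generic. Lemma~\ref{lem:polygon} shows the following.
\begin{itemize}
\item $E_0$ is the bottom of $\Pi$, together with the sides $\pm9$ when present.
\item At the ends $1,2,3$ respectively, $E_2$ is side $8$, the union of the vertical side and side $8$, or the
vertical side.
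\item $E_3$ is side $7$, together with side $8$ at an end $3$.
\item $E_i$ is side $10-i$ for $4\le i\le16$.
\end{itemize}
So the $E_i$ divide $\partial\Pi$ into $18$ consecutive paths of positive length. Consider the vertex where
two of them, $E_i$ and $E_{i'}$, meet. The initial forms of $\vartheta_i/w^2$ and $\vartheta_{i'}/w^2$ at this
vertex are monomials in $t,w$ whose exponents are normal to the two sides through it. The only exception on the left is
$E_3\cap E_4$ when $\ell_1=0$. There, in rescaled coordinates, they are $t^4(w-u_1(0)t^3)/w^2$ and $t^6/w^2$. In
all cases they are algebraically independent. At $E_0\cap E_2$ the term $\bar p$ has larger value than $w-p$,
so $y_1/(xt_1)$ has residue $1$.

It follows from \eqref{eq:power} that, at this vertex, $\hat v(\vartheta_M)=0$ exactly for $M$ in the sector of
$M_i,M_{i'}$. On that sector the initial forms of the $\vartheta_M$ are multiplicative in $M$, and those of a given
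degree are linearly independent. Every $M$ lies in some sector, so the formula for $\min\hat v(f)$ follows. It
shows that an element of $\cR/s\cR$ is determined by its residues at the $18$ vertices, which gives the
multiplication rule.

For an arbitrary weight, restate the formula as
\[
\min_\Pi\hat v\big(\textstyle\sum a_M\theta_M\big)=\min_M\big(\ord a_M-\phi(M)\big).
\]
It involves only $c_1,c_{19}$ and the weight, and both sides are continuous in the weight. Let $\rho\in P$ satisfy
$\rho\cdot\alpha_1=\rho\cdot\alpha_{19}=0$ and $\rho\cdot\alpha_i=1$ otherwise. After scaling $\rho$ by a positive
number, we can write $\rho=\sum\rho_i\alpha_i$ with $\rho_1=\lambda_1$ and $\rho_{19}=\lambda_{19}$. For small
rational $a>0$ the weight $((1-a)\lambda_i+a\rho_i)$ is generic. The coefficients $c_1,c_{19}$ satisfy the conditions of
a normal form for it as well. Letting $a\to0$ finishes the proof.
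\end{proof}

\subsection{Stable models}

\begin{proposition}\label{prop:ram}
The stable limit of a Type III arc for $R^\ram$ is the central fiber of $X'=\Proj\cR[z]/(z^2-g)$, with the
divisor $z=0$.
\end{proposition}

\begin{proof}
The ring $\cR$ is finitely generated, because $M\mapsto\vartheta_M$ is multiplicative on each cone of a finite
subdivision of the octant. By Lemma~\ref{lem:theta} and concavity, $\cR$ is defined in $S$ by the conditions
$\hat v\ge0$ at the vertices of $\Pi$, and $s\cR$ by the conditions $\hat v>0$. So $Y=\Proj\cR$ is normal, $Y_0$ is
reduced, and each component of $Y_0$ is given by a monomial valuation $v_{r,\eta}$ with $(r,\eta)\in\Pi$. At its
generic point, $\frac{dw}w\wedge\frac{dt}t$ generates the dualizing sheaf.

As a Laurent polynomial in $t,w$, the function $g/w^2$ has constant term $1$. Together with \eqref{eq:gtheta}, this
gives $\hat v(g)=0$ on $\Pi$. Hence $X'\to Y$ is \'etale over the generic points of $Y_0$, and $z/w$ is a unit there.
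So $X'$ is normal, $X'_0$ is reduced, and $\Omega=\frac wz\cdot\frac{dw}w\wedge\frac{dt}t$ generates the dualizing
sheaf in codimension one. By Section~\ref{sec:models} and Proposition~\ref{prop:model}(1), $X'$ is an lc model.

Let $v$ be a place, and put $(r,\eta)=(v(t),v(w))$. By Proposition~\ref{prop:model}(3), each $f\in\cR$ of degree
$6n$ satisfies
\[
v(f)\ge v_{r,\eta}(f)\ge n\eta=v(z^n).
\]
So the center of $v$ lies in the chart $z\ne0$. Thus the ample divisor $z=0$ contains no lc center.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ram}}

We apply Theorem~\ref{thm:criterion} with $\cF=\cF_\cox$ and $\cG=\cF_\ram$.

\smallskip\noindent{\bf(III)}
Each structure constant of $\cR$ is a sum of constant multiples of terms $u_1^ju_{19}^{j'}s^l$, with $l$ linear in the
weight. Taking $u_1,u_{19}$ to be general constants in Lemma~\ref{lem:theta} shows that $l\ge0$ for all weights. By
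$(\dagger)$ and \eqref{eq:gtheta}, the stable limit depends only on $u(0)$ and the face of $P$ containing $\lambda$ in
its relative interior. Now apply Theorem~\ref{thm:mono}.

\smallskip\noindent{\bf(II)}
By Proposition~\ref{prop:II}, it suffices to show that $u(0)$ determines the stable limit. In case (E), contract the
section of $X$. The result lies in $\bP(1,1,1,2,3)$, with coordinates $\tau_0$, $\tau_\pm=s^{d/2}t^{\pm1}\tau_0$, $x$,
$z$. It is defined by $\tau_+\tau_-=s^d\tau_0^2$ and the Weierstrass equation. The divisor $z=0$ is ample and contains no
lc center, and the central fiber is determined by $u(0)$.

In case (D), blow up the ideal $(x,s^d)$ in $\bP(1,1,4)_\cO$, and normalize the result in the double cover. The central
fiber is a double cover of $\bP(1,1,4)\cup\mathbb F_4$. With $x'=x/s^d$, the branch curve is
\[
x+G=0\ \text{ on }\bP(1,1,4),\qquad Gx'^2+H_1x'+H_2=0\ \text{ on }\mathbb F_4,
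\]
evaluated at $s=0$. It is reduced and ample, and it meets the double curve only at the four zeros of $G_0$. The form
$\Omega$ generates the dualizing sheaf on both components, so this is an lc model. By Proposition~\ref{prop:II}, all
places dominate the $t$-line. Over its generic point the central fiber has normal crossings and the ramification curve
misses the double curve. So the ramification divisor contains no lc center. The central fiber is thus the stable limit,
and it is determined by $u(0)$.

\smallskip\noindent{\bf(wall)}
The interior of $P$ and the relative interiors of the walls $\ell_1=0$ and $\ell_{19}=0$ contain generic weights. For
these, $\cR/s\cR$ is the fixed ring described in Lemma~\ref{lem:theta}, and $u_i(0)\ne0$ for $2\le i\le18$. This ring has the
automorphisms $\vartheta_M\mapsto\exp(\psi(M))\vartheta_M$, for complex-valued $\psi$ linear on each sector. They allow us to make
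all coefficients in \eqref{eq:gtheta} equal to $1$. So all these stable limits are isomorphic, and they have at least $18$
components.

On the wall $\ell_i=0$ with $2\le i\le18$, choose an interior point with $\ell_1,\ell_{19}$ so large that
$\lambda\cdot\beta_L$ and $\lambda\cdot\beta_R$ are negative. Then for every $2\le j\le18$ the set $E_j$ is side $10-j$, of
width $\ell_j$. So only $17$ points of $\Pi$ lie in more than one of the sets $E_0,E_2,\dots,E_{18}$, and they have the form
$(r,\frac12h(r))$ with $r\in I^\circ$. Each component of $X_0'$ is a place over one of these points. Otherwise, by
\eqref{eq:power}, all $\vartheta_M$ outside a two-dimensional cone would vanish on it, and its dimension would be at most one. By
Proposition~\ref{prop:model}(3), the stable limit has at most $17$ components. So it differs from the stable limit for the
interior of $P$. \qed

\section{Compactification for the rational curve divisor}\label{sec:rc}

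\subsection{Stable models}

Let $\pi\colon X\to B$ be the Weierstrass model of Section~\ref{sec:wmodel} or~\ref{sec:typeII}. Let $D$ be the horizontal part of
the divisor of $\Delta\in H^0(B,L^{12})$. The closure of the rational curve divisor is $R=\Sigma+m\pi^*D$.

\begin{proposition}
The stable limit for $R^\rc$ is $(X_0,\epsilon R_0)$.
\end{proposition}

\begin{proof}
The divisor $D$ misses the nodes of $B_0$. This follows from \eqref{eq:unit} in Type III, and from the smoothness of the middle fiber
in case (E). The section lies in the smooth locus of $\pi$. So $R$ is $\bQ$-Cartier and contains none of the lc centers listed in
Propositions~\ref{prop:model} and~\ref{prop:II}.

On an inner component of $B_0$, the degree of $L$ is $0$, and that of $D$ is the drop in the slope of $h$, which is positive. On an
end component, $\deg L=1$ and $\deg D\ge12-9$. In case (D) the degrees are $2$ and $24$. So $mD-L$ is ample. The divisor
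$\Sigma+\pi^*L$ is nef and $\pi$-ample. Hence $R=(\Sigma+\pi^*L)+\pi^*(mD-L)$ is ample.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rc}}

We apply Theorem~\ref{thm:criterion} with $\cF=\cG=\cF_\rc$.

\smallskip\noindent{\bf(III)}
Let $\sigma\subset P$ be a cone of $\cF_\rc$. By Lemma~\ref{lem:polygon}, the same sides of $\Pi$ are present for all weights with
$\lambda\in\sigma^\circ$, and each $r_i$ and $h(r_i)$ is a linear function of the weight. Substitute $t=s^{r_i}\tau$. Over the $i$th
component of $B_0$, the surface and the divisor are given by the reductions of the $b_j$ and of $s^{-h(r_i)}\Delta$. These are regular for
every normal form, by Lemma~\ref{lem:disc}. Taking the $u_i$ to be general constants shows that each of their terms has a nonnegative
exponent of $s$. By $(\dagger)$, the reductions depend only on $\sigma$ and $u(0)$. The components are glued by the identity of the curve
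$z^2=x^3+x^2$. Now apply Theorem~\ref{thm:mono}.

\smallskip\noindent{\bf(II)}
The pair $(X_0,R_0)$ is determined by $u(0)$. This is clear in case (E), and follows from \eqref{eq:discD} in case (D). Now apply
Proposition~\ref{prop:II}.

\smallskip\noindent{\bf(wall)}
By Proposition~\ref{prop:model}(2), the number of non-normal components of $X_0$ is two less than the number of sides of $\Pi$. It is $18$
in the interior of a maximal cone, and it is smaller on every wall. \qed

\end{document}
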